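\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\smi}{\smallsetminus}
\newcommand{\oli}{\overline}

\begin{document}
\title{A local proof of the extension theorems for semi $q$-coronae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Saracco and Tomassini on the extension of sections of a coherent sheaf from a semi $q$-corona. The hole is cut into finitely many small pieces, and each piece is treated by one lemma in $\C^N$. When the flat part of the boundary is defined by a pluriharmonic function, the same argument lowers the required depth from $3$ to $2$.
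\end{abstract}
\maketitle

\section{Introduction.}

Throughout, $X$ denotes a reduced complex space with countable topology and $\varphi\ge0$ a smooth function on $X$. We write $B_t=\{\varphi<t\}$ and fix $0<\e<c$ such that
\begin{itemize}
\item[a)] $B_c$ is relatively compact in $X$;
\item[b)] $\varphi$ is \emph{strongly $q$-plurisubharmonic} near $\{\varphi\le\e\}$: in suitable local embeddings of $X$ in $\C^N$, it extends to a smooth function whose Levi form has at least $N-q+1$ positive eigenvalues.
\end{itemize}
We put $C=\{\e<\varphi<c\}$. The \emph{$q$-coronae} of a strongly $q$-pseudoconvex space, as defined in \cite{ST1}, are of this form.

Let $H$ be one of the following:
\begin{itemize}
\item[i)] the zero set of a pluriharmonic function $h$ on $X$, i.e.\ of a function which is locally the real part of a holomorphic one;
\item[ii)] when $X$ is a subspace of an open set of $\C^n$, the trace on $X$ of a closed Levi flat hypersurface of a neighbourhood of $\oli B_c$.
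\end{itemize}
Split $B_c\smi H$ into two disjoint open sets $B_+$ and $B_-$. The open and the closed \emph{semi $q$-corona} are
$$
C_+=B_+\cap C,\qquad \oli C_+=\oli B_+\cap\oli C,
$$
where, as in the proofs of \cite{ST1}, $\oli B_+=B_c\smi B_-$ and $\oli C=B_c\smi B_\e$.

Extension from a full corona goes back to Andreotti and Grauert \cite[Th\'eor\`eme 15]{AG}. For functions in $\C^n$, $n\ge2$, boundaries with a flat part were treated by Lupacciolu and Tomassini \cite{LT} (see also \cite{Lu}). Saracco and Tomassini \cite[Theorems 3 and 5]{ST1} proved that, for $q=1$, the sections of a coherent sheaf of depth at least $3$ extend from $\oli C_+$ to $\oli B_+$ and, in case i), from $C_+$ to $B_+$. They also obtained cohomological statements for every $q$.

Their argument, taken up again in \cite{ST2} and \cite{ST3}, is global. It shows that the opposite half $B_-\cap B_\e$ of the hole is $q$-complete and applies the vanishing theorems of \cite{AG} on singular spaces, with and without compact supports. A section is then split by Mayer--Vietoris, and one summand is extended from the full corona. The open case needs a further argument, based on the maximum principle, to glue the extensions.

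None of these steps is needed for the extension. We show directly that the hole $\oli B_+\cap B_\e$ has no cohomology with compact supports in low degrees. This property passes from the pieces of a finite filtration to the whole, so it is enough to check it on small pieces, where it is a statement in $\C^N$ (Lemma~\ref{local}). Existence and uniqueness come together, for all $q$ and for both kinds of $H$ (Theorem~\ref{main}). The two theorems of \cite{ST1} follow as Corollary~\ref{closed} and Theorem~\ref{open}. In case i) a small variation gains one degree, so that depth $2$ suffices for $q=1$ (Theorem~\ref{sharp}). We apply this to divisors in dimension at least $3$ (Theorem~\ref{div}).

The individual devices are classical. Bumping, slicing along the positive directions of the Levi form and the use of free resolutions all come from \cite{AG}. A bump lemma for semi $1$-coronae, and the bending of the flat face by a strongly plurisubharmonic function, occur in \cite{ST2}, where they serve to prove finiteness theorems. The link between Runge approximation and cohomology with compact supports is a well-known use of Serre duality (see e.g.\ \cite{CS}, \cite{LS}). The simplification comes from applying these devices to the hole itself. As in \cite{ST1}, the sheaf has to be given on the hole.

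\section{Extension of sections and of cohomology classes.}

Sheaves are restricted to locally closed subsets topologically, i.e.\ with unchanged stalks, so restriction is exact. Pseudoconvex open sets may be disconnected. We use the following standard facts.

\begin{itemize}
\item[(A)] If $G\subset\C^N$ is open and pseudoconvex, then $H^r_c(G,\cO)=0$ for $r<N$, and integration identifies $H^N_c(G,\cO)$ with the topological dual of $\cO(G)$ \cite{Se}. If $u$ is continuous and plurisubharmonic on $G$, then $W=\{u<0\}$ is pseudoconvex and $\cO(G)$ has dense image in $\cO(W)$ \cite[Theorem 4.3.2]{Ho}.
\item[(B)] (Syzygy theorem, see \cite[Chapter I]{BS}.) Let $p\le N$. A coherent sheaf has depth at least $p$ at a point of $\C^N$ if and only if, near that point, it has a resolution of length at most $N-p$ by free sheaves of finite rank. Closed embeddings do not change the depth.
\item[(C)] (See \cite[Chapter II]{KS}.) Let $\F$ be a sheaf on a locally compact space $Y$. For $W$ open in $Y$ there is an exact sequence
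\begin{equation}\label{les}
H^r_c(W,\F)\to H^r_c(Y,\F)\to H^r_c(Y\smi W,\F)\to H^{r+1}_c(W,\F)\to\cdots
\end{equation}
If $W$ is relatively compact in $Y$, the same holds with the ordinary cohomology of $Y$ and $Y\smi W$. If $H^r_c(\cdot,\F)$ vanishes for all $r<s$ on every fibre of a continuous map $Y\to\C^k$, then it vanishes for all $r<s$ on $Y$ (Leray spectral sequence).
\end{itemize}

\subsection{A local lemma}

A \emph{chart} at $x\in X$ is an open neighbourhood $U$ of $x$, identified with a closed subspace of a polydisc $\Omega\subset\C^N$ centred at $x$. Sheaves on $U$ are extended by zero to $\Omega$. We call a subset of $U$ \emph{admissible} if it is open and closed in $U\cap G$ for some pseudoconvex open set $G\subset\Omega$. The intersection of two admissible sets is admissible.

\begin{lemma}\label{local}
Let $\F$ be a coherent sheaf on $U$ with a free resolution of length at most $N-p$ on $\Omega$. Let $V,G_1,\dots,G_k$ be admissible, let $u$ be continuous and plurisubharmonic on $\Omega$, and put
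$$
Z=\{x\in V: u(x)\ge0\}\smi(G_1\cup\dots\cup G_k).
$$
Then $H^r_c(Z,\F)=0$ for $r<p-k$.
\end{lemma}

\begin{proof}
Suppose first that $k=0$. Let $V$ be open and closed in $U\cap G$, with $G$ pseudoconvex, and let $W=G\cap\{u<0\}$. Consider
$$
H^r_c(G,\cO)\to H^r_c(G\smi W,\cO)\to H^{r+1}_c(W,\cO)\to H^{r+1}_c(G,\cO)
$$
for $r<N$. By (A) the first group is zero. The last arrow is injective: either its source is zero, or $r+1=N$ and it is the transpose of a map with dense image. Thus $H^r_c(G\smi W,\cO)=0$ for $r<N$. Break the resolution of $\F$ into short exact sequences. Each of them lowers this bound by one, so $H^r_c(G\smi W,\F)=0$ for $r<p$. This group has $H^r_c(Z,\F)$ as a direct summand, because $Z$ is open and closed in $U\cap(G\smi W)$.

For $k\ge1$, let $Z'$ be the set defined without $G_k$. Then $Z=Z'\smi G_k$, and \eqref{les} gives
$$
H^r_c(Z',\F)\to H^r_c(Z,\F)\to H^{r+1}_c(Z'\cap G_k,\F).
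$$
The case $k-1$ applies to $Z'$, and also to $Z'\cap G_k$ (replace $V$ by $V\cap G_k$). So both outer groups vanish for $r<p-k$.
\end{proof}

\subsection{Closed semi $q$-coronae}

We call a closed subset $E$ of $B_c$ \emph{concave} if every chart at a point of $E$ can be shrunk so that $U\smi E$ is admissible.

Clearly $B_c$ is concave, and so is $\oli B_+$. Indeed, in a small chart we have $U\cap H=U\cap g^{-1}(M)$, where $g$ is a holomorphic map from $\Omega$ to a small ball $P$ and $M$ is a Levi flat hypersurface. In case i) take $\operatorname{Re}g=h$ on $U$ and $M=i\R$; in case ii) let $g$ extend the inclusion $U\subset\C^n$. The set $P\smi M$ is pseudoconvex by Levi's criterion \cite[\S2.6]{Ho}, hence so is $G=g^{-1}(P\smi M)$. Finally, $U\smi\oli B_+=U\cap B_-$ is open and closed in $U\smi H=U\cap G$.

\begin{theorem}\label{main}
Let $E$ be concave and let $\F$ be a coherent sheaf on a neighbourhood of $E$, of depth at least $p$ on $Q=E\cap\{\varphi\le\e\}$. Then the restriction
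$$
H^r(E,\F)\longrightarrow H^r(E\smi B_\e,\F)
$$
is bijective for $r\le p-q-2$ and injective for $r=p-q-1$.
\end{theorem}

\begin{proof}
The hole $L=E\cap B_\e$ is open in $E$ and lies in the compact set $Q$. By (C) it suffices to prove that
\begin{equation}\label{van}
H^r_c(L,\F)=0\qquad\text{for } r<p-q.
\end{equation}

Cover $Q$ by charts $U_j\subset\Omega_j$, $1\le j\le m$, with coordinates $(z,w)\in\C^{N-q+1}\times\C^{q-1}$; adding variables $z$, we may take $N\ge\max(p,q)$. We choose them so that
\begin{itemize}
\item $\varphi$ extends to a function on $\Omega_j$ which is strongly plurisubharmonic in $z$;
\item $\F$ has a free resolution of length at most $N-p$ on $\Omega_j$;
\item $U_j\smi E$ is admissible;
\end{itemize}
and so that the same holds on slightly larger charts. Take smooth functions $\chi_j\ge0$ with compact support in $U_j$ and with $\sum\chi_j=1$ on $Q$. Extend each of them smoothly to all the larger polydiscs. For small $\delta>0$ the functions
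$$
\varphi_j=\varphi-\delta(\chi_1+\dots+\chi_j),\qquad 0\le j\le m,
$$
are plurisubharmonic in $z$ on each of $\Omega_1,\dots,\Omega_m$.

On $L$ we have $\varphi=\varphi_0\ge\dots\ge\varphi_m=\varphi-\delta$. Hence the sets $L\cap\{\varphi_j<i\delta\}$, $i=0,1,2,\dots$, taken in the lexicographic order of $(i,j)$, form an increasing chain of open subsets of $L$. It goes from $\varnothing$ to $L$ in finitely many steps. By \eqref{les} it is enough to prove \eqref{van} with $L$ replaced by one of the successive differences
$$
\Lambda=L\cap\{\varphi_j<t\le\varphi_{j-1}\},\qquad t=i\delta.
$$

On $\Lambda$ we have $\chi_j>0$, so $\Lambda\subset U_j$. The fibre of $w:\Lambda\to\C^{q-1}$ over a point $a\in w(\Lambda)$ is the set $Z$ of Lemma~\ref{local} for $k=q$ and
\begin{gather*}
V=\{(z,w)\in U_j:\ \varphi(z,a)<\e,\ \varphi_j(z,a)<t\},\\
u(z,w)=\varphi_{j-1}(z,a)-t,\\
G_l=U_j\cap\{w_l\ne a_l\}\quad(1\le l\le q-1),\qquad G_q=U_j\smi E.
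\end{gather*}
So $H^r_c(\cdot,\F)$ vanishes for $r<p-q$ on every fibre, and therefore on $\Lambda$. (For $q=1$ there is no variable $w$, and $Z=\Lambda$.)
\end{proof}

Theorem 3 of \cite{ST1} is contained in the following statement.

\begin{corollary}\label{closed}
Let $\F$ be a coherent sheaf on $B_c$, of depth at least $p$ on $\{\varphi\le\e\}$, and let $0\le r\le p-q-2$.
\begin{itemize}
\item[1)] The restriction $H^r(\oli B_+,\F)\to H^r(\oli C_+,\F)$ is bijective. In particular, if $q=1$ and $p\ge3$, every section of $\F$ on $\oli C_+$ extends uniquely to $\oli B_+$. If $p\ge2q+1$, the map
$$
H^{q-1}(\oli B_+,\F)\oplus H^{q-1}(\oli C,\F)\longrightarrow H^{q-1}(\oli C_+,\F)
$$
is onto, already on the first summand.
\item[2)] The restriction $H^r(\oli C,\F)\to H^r(\oli C_+,\F)$ is bijective if and only if $H^r(B_c,\F)\to H^r(\oli B_+,\F)$ is bijective. This is the case when $r\ge q$ and $B_c$, $\oli B_+$ are $q$-complete.
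\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{main} with $E=\oli B_+$ gives 1). With $E=B_c$ it gives $H^r(B_c,\F)\simeq H^r(\oli C,\F)$, and the two isomorphisms identify the two maps in 2). In the complete case $H^r(B_c,\F)=H^r(\oli B_+,\F)=0$ for $r\ge q$ by \cite{AG}.
\end{proof}

Here a closed set is called $q$-complete if it has a fundamental system of $q$-complete neighbourhoods. The last line of the proof is our only use of a theorem of \cite{AG}, and part 1) does not depend on it. The statement in \cite{ST1} mentions only the completeness of $\oli B_+$, but its proof also uses $H^r(B_c,\F)=0$. By 2), when $\oli B_+$ is $q$-complete and $r\ge q$, this vanishing is necessary and sufficient for the isomorphism claimed there.

\subsection{Open semi $q$-coronae}

Theorem 5 of \cite{ST1} is the surjectivity in the case $q=1$, $p=3$, $r=0$ of the next result.

\begin{theorem}\label{open}
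Let $H=\{h=0\}$ and let $\F$ be a coherent sheaf on $B_+$ of depth at least $p$. Then the restriction
$$
H^r(B_+,\F)\longrightarrow H^r(C_+,\F)
$$
is bijective for $r\le p-q-2$ and injective for $r=p-q-1$.
\end{theorem}

\begin{proof}
The sets $E_\nu=B_+\cap\{|h|\ge1/\nu\}$ are closed in $B_c$. They are concave, since in a small chart $U\subset B_+$ the set $U\smi E_\nu$ is the preimage of a strip under a holomorphic function. Let $\e_\nu<c$ decrease strictly to $\e$, with b) still valid for $\e_\nu$, and put $E'_\nu=E_\nu\smi B_{\e_\nu}$. The interiors of the $E_\nu$ exhaust $B_+$, those of the $E'_\nu$ exhaust $C_+$, and Theorem~\ref{main} applies to each map $H^r(E_\nu,\F)\to H^r(E'_\nu,\F)$. For $r=0$ the map in the statement is the inverse limit of these maps, and we are done.

For $r>0$, the sections of a flabby resolution of $\F$ over the $E_\nu$ form an inverse system of complexes with surjective transition maps. This gives the usual exact sequence
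$$
0\to{\varprojlim}^1H^{r-1}(E_\nu,\F)\to H^r(B_+,\F)\to\varprojlim H^r(E_\nu,\F)\to0.
$$
It maps to the corresponding sequence for $E'_\nu$ and $C_+$, and the five lemma applies.
\end{proof}

For $\F=\cO$ and $q=1$, Corollary~\ref{closed} and Theorem~\ref{open} give the extension of holomorphic functions \cite[Corollaries 4 and 6]{ST1}.

\subsection{An improvement in the pluriharmonic case}

In the proof of Theorem~\ref{main} the set $G_q$ costs one degree. In case i) this loss can be avoided.

\begin{theorem}\label{sharp}
Let $B_\pm=B_c\cap\{\pm h>0\}$ and let $\F$ be a coherent sheaf of depth at least $p$ on a neighbourhood of $\oli B_+$ (respectively on $B_+$). Then the restriction
$$
H^r(\oli B_+,\F)\to H^r(\oli C_+,\F)\quad\bigl(\text{respectively } H^r(B_+,\F)\to H^r(C_+,\F)\bigr)
$$
is bijective for $r\le p-q-1$ and injective for $r=p-q$.
\end{theorem}

\begin{proof}
The open case follows from the closed one, applied to $h-1/\nu$ and $\e_\nu$, exactly as in Theorem~\ref{open}. In the closed case we have to show that $H^r_c(\oli B_+\cap B_\e,\F)=0$ for $r\le p-q$.

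Since $\varphi\ge0$, the compact sets $Q_\nu=\{\varphi\le\e,\ \varphi+\nu h\ge0\}$ decrease to $\{\varphi\le\e,\ h\ge0\}$. So $\F$ is defined near $Q_\nu$ for large $\nu$, and the closed subsets $L_\nu=Q_\nu\cap B_\e$ of $B_\e$ decrease to $\oli B_+\cap B_\e$. Cohomology with compact supports commutes with direct limits of sheaves, whence
$$
H^r_c(\oli B_+\cap B_\e,\F)=\varinjlim H^r_c(L_\nu,\F).
$$
Fix a large $\nu$ and put $\psi=\varphi+\nu h$. Repeat the proof of \eqref{van} with $Q_\nu$, $L_\nu$ in place of $Q$, $L$. Instead of the condition on $E$, require that $h$ extend to a pluriharmonic function on each polydisc, and define
$$
\varphi_j=\psi-\delta(\chi_1+\dots+\chi_j).
$$
These functions are again plurisubharmonic in $z$. The chain goes from $\varnothing$ to $L_\nu$, because $\psi$ is nonnegative and bounded on $L_\nu$. As $t\ge0$, the inequality $t\le\varphi_{j-1}$ already implies $\psi\ge0$. So the successive differences are
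$$
\Lambda=B_\e\cap\{\varphi_j<t\le\varphi_{j-1}\}.
$$
Their fibres are given by the same formulas without $G_q$, and Lemma~\ref{local} applies with $k=q-1$. Hence $H^r_c(L_\nu,\F)=0$ for $r\le p-q$.
\end{proof}

Thus for $q=1$ sections extend as soon as the depth is at least $2$. Depth $1$ is not enough: take $X=\C$, $\varphi=|z|^2$, $h=\operatorname{Re}z$ and the function $1/(z-a)$ with $a\in B_+\cap B_\e$.

\section{Application to divisors.}

Let $q=1$ and $B_\pm=B_c\cap\{\pm h>0\}$. We denote by $(B,A)$ either of the pairs $(B_+,C_+)$, $(\oli B_+,\oli C_+)$. The last assertion below is stated in \cite[Theorem 19]{ST1} for dimension at least $4$.

\begin{theorem}\label{div}
Suppose that $X$ is nonsingular and of dimension at least $3$ at the points of $B$. An effective divisor on $A$ extends to $B$ if its Chern class lies in the image of $H^2(B,\Z)\to H^2(A,\Z)$. If this map is onto, every divisor on $A$ extends to $B$.
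\end{theorem}

\begin{proof}
By Theorem~\ref{sharp}, restriction from $B$ to $A$ is surjective on $H^1(\cdot,\cO)$ and injective on $H^2(\cdot,\cO)$. Compare the exact sequences
$$
H^1(\cdot,\cO)\to H^1(\cdot,\cO^*)\to H^2(\cdot,\Z)\to H^2(\cdot,\cO)
$$
of $B$ and $A$. They show that a line bundle on $A$ whose Chern class extends is the restriction of a line bundle $\mathcal L$ on $B$. So the given effective divisor is the divisor of a section of such an $\mathcal L$ over $A$. By Theorem~\ref{sharp} this section extends to $B$.

The set of points where the extension has zero germ is open and closed in $B$ and misses $A$. Its characteristic function is a section of $\cO$ which vanishes on $A$, hence on $B$. So this set is empty, and the extension defines a divisor. Finally, every divisor on $A$ is a difference of two effective ones.
\end{proof}

\end{document}
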